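\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Liq}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Non-smooth gradient variational problems in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the integrability principle of Kenyon and Prause to every strictly convex surface tension $\sigma$, with no assumption of smoothness or ellipticity. Apart from a null set of slopes, the tangent planes of a minimizer over its liquid region are parameterized by a branched covering of the slope domain. On this covering their coefficients solve one linear equation, built from the measure $D^2\sigma$. Conversely, nondegenerate solutions of this equation produce minimizers.
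\end{abstract}

\section{Introduction}

Let $\sigma:\R^2\to(-\infty,\infty]$, the \emph{surface tension}, be convex and lower semicontinuous. Let $\N\subset\R^2$ be an open set of slopes on which $\sigma$ is finite and strictly convex, that is, affine on no segment. These are our only assumptions on $\sigma$; infinite values encode a gradient constraint. A locally Lipschitz function $h$ on an open set $\Omega\subset\R^2$ is a \emph{minimizer} if, for every smoothly bounded $U\Subset\Omega$, the integral
\[ \int_U\sigma(\nabla h)\,dx \]
is finite and minimal among Lipschitz functions with the same boundary values. Its \emph{liquid region} $\Liq$ is the set of points where $h$ is differentiable and $\nabla h\in\N$. Over such a point the graph has a tangent plane $x_3=sx_1+tx_2+c$, with \emph{slope} $(s,t)=\nabla h$ and \emph{intercept} $c=h-x\cdot\nabla h$.

Suppose for a moment that $\sigma$ is smooth on $\N$ and $\det D^2\sigma>0$. Kenyon and Prause \cite{KP} proved that $s,t,c$ then satisfy $\nabla\cdot\kappa\nabla w=0$ in an isothermal coordinate for the metric $D^2\sigma$, where $\kappa=\sqrt{\det D^2\sigma}$. In their terms, the graph is an envelope of $\kappa$-harmonically moving planes. For a general strictly convex $\sigma$ this statement has no meaning. The Hessian is only a measure, and $\kappa$ may vanish almost everywhere.

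We replace the $\kappa$-Laplace equation by
\be\label{eq:intro}
\partial_{ss}(w\,\sigma_{tt})-2\,\partial_{st}(w\,\sigma_{st})+\partial_{tt}(w\,\sigma_{ss})=0,
\ee
which makes sense for every convex $\sigma$. We call its locally Lipschitz solutions \emph{$\sigma$-harmonic}.\footnote{Here $\sigma$ is the surface tension, not a conductivity.} In the smooth elliptic case they are exactly the $\kappa$-harmonic functions.

Our main result is Theorem \ref{main}. For every strictly convex $\sigma$ and every minimizer, the compact, non-separating sets of tangency in $\Liq$ are the points of a surface $\Sigma$, the slope is a branched covering $\Sigma\to\N$, and $s,t,c$ are $\sigma$-harmonic on $\Sigma$. A set of tangency may be a whole facet. The slopes of the remaining tangent planes form a Lebesgue null set, and examples show that this exception is unavoidable, even for polynomial $\sigma$. The theorem of \cite{KP} is recovered in Corollary \ref{cor:smooth}. Theorem \ref{converse} goes in the opposite direction: a $\sigma$-harmonic function whose gradient satisfies a winding condition is the intercept of a minimizer.

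Equation \eqref{eq:intro} is a weak form of the linearized Monge--Amp\`ere equation. Under quantitative assumptions on $D^2\sigma$ or its determinant it is studied in \cite{CG,WZ,BCLR}. It also governs infinitesimal bendings of the graph of $\sigma$, for which Pogorelov \cite[Chapter IV]{Pog} proved a maximum principle without smoothness. On the nonlinear side, continuity of $\nabla h$ is proved in \cite{DSS,LL,LT} under restrictions on the set where ellipticity fails. We need versions of both theories that use strict convexity alone, and we prove them as preparation in Sections \ref{se:linear} and \ref{se:liquid}.

\paragraph{Probabilistic applications.}
Limit shapes have been computed from their tangent planes for dimer and vertex models, see for instance \cite{KP2,Ku}, and \cite{ADPZ} for the general theory in the dimer case. These models are exactly solvable. For much larger classes of Lipschitz random surfaces, Sheffield \cite{Sh} and Lammers and Tassy \cite{LaT} proved a variational principle with a strictly convex surface tension. Their methods give no formula for $\sigma$ and no smoothness. Theorem \ref{main} applies to the two-dimensional limit shapes of all these models. It describes the liquid region only, and we make no claim about the frozen boundary.

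\section{$\sigma$-harmonic functions}\label{se:linear}

We write $p=(s,t)$ for slopes, $q=(X,Y)$ for elements of the subdifferential $\partial\sigma(p)$, and $J$ for the counterclockwise rotation by $90$ degrees. Strict convexity gives
\be\label{mono}
(p-p')\cdot(q-q')>0\qquad\text{if } p\in\N,\ p'\ne p,\ q\in\partial\sigma(p),\ q'\in\partial\sigma(p').
\ee

\paragraph{The equation.}
The cofactor matrix $A=J^T(D^2\sigma)J$ is a positive semidefinite matrix of measures on $\N$, with divergence-free rows. A locally Lipschitz function $w$ on an open set $V\subset\N$ is $\sigma$-harmonic if
\be\label{weak}
\int w\,D^2\varphi:A=0\qquad\text{for all }\varphi\in C_c^\infty(V).
\ee
Affine functions are $\sigma$-harmonic. If $g=D^2\sigma$ is smooth and positive definite, then $A=\kappa\sqrt{\det g}\,g^{-1}$. So \eqref{weak} reads $\dv_g(\kappa\nabla_g w)=0$, which is the $\kappa$-Laplace equation in an isothermal coordinate.

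\paragraph{Smooth approximation.}
Each of our arguments involves a bounded set of slopes. We may therefore set $\sigma=\infty$ outside a large closed disc, and intersect $\N$ with its interior. Put
\[ \sigma^{(n)}(p)=\min_{p'}\big(\sigma(p')+n|p-p'|^2\big),\qquad \sigma_n=\sigma^{(n)}*\rho_n+|p|^2/n, \]
where $\rho_n$ is an even mollifier supported in $B_{1/n}$. Then $\sigma^{(n)}\uparrow\sigma$ and $0\le\sigma_n-\sigma^{(n)}\le(1+|p|^2)/n$. Each $\sigma_n$ is smooth and uniformly elliptic. Write
\[ H_n=D^2\sigma_n,\qquad A_n=J^TH_nJ,\qquad L_nw=A_n:D^2w=\dv(A_n\nabla w). \]
On compact subsets of $\N$ we have $\sigma_n\to\sigma$ uniformly, $\nabla\sigma_n$ is bounded, and $A_n\to A$ weakly with bounded mass. If $p_n\to p\in\N$, all limit points of $\nabla\sigma_n(p_n)$ lie in $\partial\sigma(p)$. A locally uniform limit of solutions of $L_nw_n=0$ with locally bounded gradients is $\sigma$-harmonic.

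We use three classical facts about planar equations with a smooth positive definite coefficient matrix $M$, see \cite{HW} and \cite[Chapter 16]{AIM}.
\begin{enumerate}
\item[(F1)] Let $u$ be a nonconstant solution of $\dv(M\nabla u)=0$ in a simply connected domain, and let $\nabla u^*=JM\nabla u$. The \emph{conjugate pair} $(u,u^*)$ is an open discrete map with positive local index. Critical points of $u$ are isolated. At each of them the index is at least $2$, and at least four level arcs meet, separating sectors of alternating sign.
\item[(F2)] If such a $u$ is defined near a closed Jordan domain $\overline U$ and has a critical point $x\in U$, then sectors at $x$ belong to at least two different components of $\{u>u(x)\}\cap\overline U$. Every component meets $\partial U$. This is Rad\'o's consequence of (F1) and the maximum principle.
\item[(F3)] If $u$ is a non-affine solution of $M:D^2u=0$ in a domain, then $\nabla u$ is open and discrete with negative local index. The index is $-1$ exactly where $D^2u$ is invertible.
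\end{enumerate}

\paragraph{The Dirichlet problem.}

\begin{proposition}\label{prop:linear}
Let $V\Subset\N$ be a disc and $g\in C(\partial V)$. There is a unique $w\in C(\overline V)$ which is $\sigma$-harmonic in $V$ and equals $g$ on $\partial V$. The solutions of $L_nw_n=0$ with boundary values $g$ converge to $w$ uniformly, with locally bounded gradients. Moreover, a $\sigma$-harmonic function on a domain which attains its minimum is constant.
\end{proposition}

\begin{proof}
Constants below are independent of large $n$. Let $B'\Subset B\Subset V$ be discs, and let $\chi$ be smooth, equal to $1$ on $B'$ and to $0$ on $\partial B$. If $v$ is smooth and satisfies the maximum and minimum principles, almost every level set that meets $B'$ contains an arc from $B'$ to $\partial B$. By the coarea formula,
\be\label{osc}
\osc_{B'}v\le\int_B|\nabla\chi\cdot J\nabla v|.
\ee

\emph{Existence.} Since $\tr A_n$ is locally bounded in $L^1$, Caccioppoli's inequality gives $\int_BA_n\nabla w_n\cdot\nabla w_n\le C$. Then \eqref{osc} and Cauchy--Schwarz give $\osc_{B'}w_n^*\le C$. Suppose $\overline B_r(p_0)\subset B'$ and $\nabla w_n(p_0)=\lambda e$ with $|e|=1$, $\lambda>0$. The map
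\[ G(p)=\big(e\cdot(p-p_0),\ Je\cdot(\nabla\sigma_n(p)-\nabla\sigma_n(p_0))\big) \]
is a conjugate pair for $A_n$. It is injective because $\nabla\sigma_n$ is strictly monotone. By \eqref{mono} and compactness, $|G|\ge m(r)>0$ on $\partial B_r(p_0)$. If $\lambda$ exceeds a fixed constant, the conjugate pair $(w_n,w_n^*)-(w_n,w_n^*)(p_0)-\lambda G$ therefore has degree one about $0$ on $B_r(p_0)$. But it has a zero of index at least $2$ at $p_0$. Hence $\nabla w_n$ is locally bounded. Affine functions are barriers at $\partial V$, so a subsequence of $w_n$ converges uniformly to a solution.

\emph{Uniqueness.} Let $w$ be a solution with $g=0$. Let $\delta>0$, and choose an open $V'\Subset V$ containing $\{w\ge\delta/2\}$. Write $A=\hat A\mu$ with $\mu=\tr A$. The mollifications of $w$ have bounded gradients on $V'$. By Mazur's lemma, suitable convex combinations $v_j$ of them satisfy $v_j\to w$ uniformly and $\nabla v_j\to\xi$ in $L^2(V',\mu)$. From \eqref{weak} and $\dv A=0$ we get $\int\hat A\xi\cdot\nabla\varphi\,d\mu=0$ for $\varphi\in C_c^\infty(V')$.

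Take a smooth $\beta$ with $\beta=0$ on $(-\infty,\delta]$ and $\beta'>0$ on $(\delta,\infty)$. The choice $\varphi=\beta(v_j)$ gives $\int\beta'(w)\hat A\xi\cdot\xi\,d\mu=0$, so $\beta'(w)\hat A\xi=0$ $\mu$-a.e. Now test $\dv A=0$ with the vector field $\beta(v_j)p$:
\[ 0=\int\beta(v_j)\,d\mu+\int\beta'(v_j)\,\hat A\nabla v_j\cdot p\,d\mu\longrightarrow\int\beta(w)\,d\mu. \]
By strict convexity $\mu$ charges every open set, so $w\le\delta$. Thus $w\le0$, and likewise $w\ge0$. In particular the whole sequence $w_n$ converges.

\emph{Minimum principle.} Suppose $g>0$ and put $v=\log w_n$. Testing the equation with $\eta^2/w_n$, for a cutoff $\eta$, gives $\int_BA_n\nabla v\cdot\nabla v\le C$ with $C$ independent of $g$. The compact sets $\partial\sigma(\overline{B'})$ and $\partial\sigma(\partial B)$ are disjoint by \eqref{mono}. Choose $\psi\in C_c^\infty(\R^2)$ equal to $1$ near the first and to $0$ near the second. With $\chi=\psi(\nabla\sigma_n)$, \eqref{osc} gives
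\[ \osc_{B'}v\le\Big(\int_BH_n\nabla\psi\cdot\nabla\psi\Big)^{1/2}\Big(\int_BA_n\nabla v\cdot\nabla v\Big)^{1/2}\le C. \]
In the limit, $\sup_{B'}w\le e^C\inf_{B'}w$. Applying this to $w-\min w+\eps$ shows that the set where a minimum is attained is open.
\end{proof}

\paragraph{Branched coverings.}
By a \emph{branched covering} we mean a continuous map $\pi$ from a surface $\Sigma$ to $\N$ which near each point $\zeta$ has the form $z\mapsto z^d$ in suitable topological charts. We do not require it to be proper or onto. A continuous function on $\Sigma$ has $d$ branches near $\zeta$. We call it \emph{$\sigma$-harmonic} if, for every $\zeta$, the sum of these branches is $\sigma$-harmonic near $\pi(\zeta)$. Away from the discrete set of branch points this is just \eqref{weak} in the coordinate $\pi$.

The strong minimum principle passes to $\Sigma$: if the function has a minimum at $\zeta$, then the sum is locally constant, and hence so is each branch. Consequently a $\sigma$-harmonic function is determined on any relatively compact open subset of $\Sigma$ by its boundary values.

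\section{The liquid region}\label{se:liquid}

Call a smooth solution $u$ of $\dv\nabla\sigma_n(\nabla u)=0$ a \emph{$\sigma_n$-solution}. Locally it has a \emph{stream function} $k$, defined by $\nabla k=J\nabla\sigma_n(\nabla u)$. If $b=\nabla\sigma_n(a)$, then
\be\label{pair}
(u-a\cdot x,\ k-Jb\cdot x)
\ee
is a conjugate pair, where $M$ is the average of $H_n$ over the segment $[a,\nabla u]$.

\paragraph{Approximating a minimizer.}
Let $h$ be a minimizer and let $U\Subset\Omega$ be smoothly bounded. Let $h_n$ be the $\sigma_n$-solution in $h+W^{1,2}_0(U)$. Since $\sigma_n\ge|p|^2/2-C$, the $h_n$ have bounded Dirichlet integrals. Together with the maximum principle this makes them locally equicontinuous. For a subsequential limit $h'$ and every $m$,
\[ \int_U\sigma^{(m)}(\nabla h')\le\liminf\int_U\sigma_n(\nabla h_n)\le\int_U\sigma(\nabla h). \]
So $h'$ is Lipschitz and minimizes as well, and $\sigma$ is affine on $[\nabla h,\nabla h']$ a.e. Hence
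\be\label{same}
\nabla h'=\nabla h\quad\text{a.e. on the set where either of them lies in }\N.
\ee

\paragraph{Flat solutions.}
For Lipschitz solutions of $\dv G(\nabla u)=0$ with $G$ continuous and strictly monotone, an estimate like the following is due to Lamy and Tione \cite{LT}, who build on the separation argument of \cite{FS}. Here $\partial\sigma$ may be multivalued and unbounded.

\begin{lemma}\label{flat}
Given $p_0\in\N$ and $\delta>0$, there are $\eps>0$ and $n_0$ with the following property. If $n\ge n_0$ and $u$ is a $\sigma_n$-solution on $B_r$ which is within $\eps r$ of an affine function of slope $p_0$, then $|\nabla u-p_0|\le\delta$ on $B_{r/4}$.
\end{lemma}

\begin{proof}
We may assume $r=1$, $p_0=0$ and $\overline B_\delta\subset\N$. Suppose the conclusion fails for a sequence $u_n$ with $|u_n|<\eps_n\to0$ and $n\to\infty$. We pass to subsequences freely. After subtracting convergent affine functions, $\sigma_n\ge0=\sigma_n(0)$. Put $p_n=\nabla u_n$ and $q_n=\nabla\sigma_n(p_n)$. Convexity gives $q_n\cdot p_n\ge\sigma_n(p_n)\ge0$ and
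\be\label{qa}
q_n\cdot a\le q_n\cdot p_n+\sigma_n(a)\qquad\text{for all }a.
\ee
In particular $\delta|q_n|\le q_n\cdot p_n+C$.

Let $\varphi=\eps_n(16|x|^2-10)$. The set $E=\{u_n>\varphi\}$ satisfies $B_{3/4}\subset E\Subset B_1$. Testing the equation with $(u_n-\varphi)_+$ gives $\int_Eq_n\cdot p_n\le32\eps_n\int_E|q_n|$. It follows that $q_n\cdot p_n\to0$ in $L^1(B_{3/4})$, and so $p_n\to0$ in measure there. By continuity there are $x_n\in B_{1/4}$ at which $a_n=p_n(x_n)$ has length $\delta$. We may assume $a_n\to a$ and $b_n=\nabla\sigma_n(a_n)\to b\in\partial\sigma(a)$.

By the maximum principle, the stream functions satisfy
\[ \osc_{B_\rho(x)}k_n\le\rho^{-1}\int_{B_{2\rho}(x)}|q_n|\le C\rho+o(1)\qquad\text{if }B_{2\rho}(x)\subset B_{3/4}. \]
So, after adding constants, they converge locally uniformly to a locally Lipschitz $k$. The conjugate pairs $f_n=(u_n-a_n\cdot x,\,k_n-Jb_n\cdot x)$ converge to $f=(-a\cdot x,\,k-Jb\cdot x)$. By \eqref{qa}, the derivative of the second component of $f$ in the direction $Ja$ is at most $\sigma(a)-b\cdot a$. This is negative by strict convexity, so $f$ is injective. Hence for large $n$ the degree of $f_n$ on $B_{1/2}$ about $f_n(x_n)$ is $\pm1$. This contradicts (F1), since $x_n$ is a critical point.
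\end{proof}

\paragraph{Blow-ups.}
Fix a closed disc $K\subset\N$. A \emph{limit pair} $(u,k)$ is a locally uniform limit, along a sequence $n\to\infty$, of $\sigma_n$-solutions with slopes in $K$ and their stream functions. By a diagonal argument, blow-ups of limit pairs are limit pairs.

\begin{lemma}\label{limit}
For a limit pair, the fields $p=(s,t)=\nabla u$ and $q=-J\nabla k$ satisfy
\be\label{laws}
q\in\partial\sigma(p)\ \text{a.e.},\qquad \dv q=0,\qquad \dv\big(t\,q-\sigma(p)e_2\big)=0.
\ee
If $u$ is defined on $\R^2$ and is positively $1$-homogeneous, then $u$ is linear.
\end{lemma}

\begin{proof}
Let $u_n,p_n,q_n$ belong to the approximating solutions. Take a measurable selection $\bar q\in\partial\sigma(p)$ and a cutoff $\eta\ge0$. Then
\[ \int\eta\,\big(\sigma_n(p_n)-\sigma_n(p)\big)\le\int\eta\,q_n\cdot(p_n-p)=-\int(u_n-u)\,q_n\cdot\nabla\eta\to0. \]
As $p_n\to p$ weakly, $\int\eta\,(\sigma(p_n)-\sigma(p)-\bar q\cdot(p_n-p))\to0$. Strict convexity gives $p_n\to p$ in $L^1_{\rm loc}$. The relations \eqref{laws} hold for $\sigma_n$-solutions, with $\sigma_n$ in place of $\sigma$, and they now pass to the limit.

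Let $u$ be homogeneous. For fixed $p$ the conditions \eqref{laws} are convex and weakly closed in $q$. Replacing $q$ by a weak limit of $T^{-1}\int_0^Tq(e^\tau x)\,d\tau$, we may assume that $q$ is $0$-homogeneous. On the sector $|x_2|<x_1$, regard $p$ and $q$ as functions of $\theta=x_2/x_1$. For a bounded divergence-free field $(P,Q)(\theta)$, the function $Q-\theta P$ agrees a.e. with a primitive of $-P$.

Let $p_i,q_i$ be the values at $\theta_i$, and put $D_0(p)=\sigma(p)-\sigma(p_0)-q_0\cdot(p-p_0)\ge0$. The field $(t-t_1)(q-q_0)-D_0(p)e_2$ is a linear combination of $tq-\sigma(p)e_2$, $q$, $(t,-s)$ and constants, all of which are divergence-free. So for all $\theta_0,\theta_1$ in a set of full measure,
\be\label{breg}
D_0(p_1)=\int_{\theta_0}^{\theta_1}(t-t_1)(X-X_0)\,d\theta.
\ee
Suppose $t$ is not a.e. constant. Choose $\theta_+$ and $\theta_-$ where $t$ is within $\eps$ of its essential supremum and infimum. If $\theta_-<\theta_+$, choose $\theta_0$ between them where $X$ is within $\eps$ of its essential infimum on that interval. If $\theta_+<\theta_-$, use the supremum of $X$ instead. In both cases \eqref{breg} gives $D_0(p_\pm)\le C\eps$. Therefore
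\[ \sigma(p_+)+\sigma(p_-)-2\sigma\big(\tfrac12(p_++p_-)\big)\le2C\eps, \]
which contradicts strict convexity as $\eps\to0$. So $t$ is constant and $u$ is linear on the sector. By rotating coordinates, the same holds on every right-angled sector.
\end{proof}

\begin{proposition}\label{C1}
The liquid region of a minimizer $h$ is open, and $h\in C^1(\Liq)$. If $U\Subset\Liq$, the approximations $h_n$ converge to $h$ in $C^1_{\rm loc}(U)$.
\end{proposition}

\begin{proof}
Let $x_0\in\Liq$ and $p_0=\nabla h(x_0)$. Fix $\rho$ with $\overline B_{2\rho}(p_0)\subset\N$. By \eqref{mono} and compactness there is $\delta<\rho$ such that, with $K=\overline B_\delta(p_0)$,
\be\label{sep}
(q'-q)\cdot e>0\qquad\text{if }|e|=1,\ q\in\partial\sigma(K),\ q'\in\partial\sigma(K+\rho e).
\ee
Approximate $h$ on a small disc about $x_0$. By comparison with affine functions, Lemma \ref{flat} applies to $h_n$. So $\nabla h_n\in K$ on a smaller disc $B$. By \eqref{same}, after adding constants and taking a subsequence, $(h_n,k_n)$ converges on $B$ to a limit pair $(h,k)$. We claim that every blow-up of $h$ at a point of $B$ is $1$-homogeneous.

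Translate and rescale so that the point is $0$ and $\overline B_1\subset B$, and normalize $h_n(0)=k_n(0)=0$. For $b\in\R^2$ put $a_n(b)=(\nabla\sigma_n)^{-1}(b)$. Let $Z_n(b)$ be the number of zeros in $B_1$ of
\[ f_{n,b}(x)=\big(h_n-a_n(b)\cdot x,\ k_n-Jb\cdot x\big). \]
For $|x|=1$ the map $b\mapsto f_{n,b}(x)$ has Jacobian $\pm x\cdot H_n^{-1}x\ne0$. So the $b$ for which $f_{n,b}$ has a zero on $\partial B_1$ lie on smooth curves and form a null set. For the other $b$, (F1) bounds $Z_n(b)$ by the winding number on $\partial B_1$, and so by the number of $x\in\partial B_1$ with $k_n(x)=Jb\cdot x$. This is the number of preimages of $Jb$ under the map $(x,\lambda)\mapsto k_n(x)x+\lambda Jx$ on $\partial B_1\times\R$. These maps are uniformly Lipschitz for $|\lambda|\le R$, and the area formula gives
\be\label{count}
\int_{|b|\le R}Z_n(b)\,db\le C(R).
\ee

Let $(u,l)$ be a blow-up of $(h,k)$ along $r_j\to0$, and suppose $u$ is not homogeneous. Then $(u,l)$ is differentiable at some $y\ne0$ where $p_1=\nabla u(y)$ and $q_1=-J\nabla l(y)$ satisfy $q_1\in\partial\sigma(p_1)$ and $p_1\cdot y\ne u(y)$. There exist $a\in\N$ and $b\in\partial\sigma(a)$ with
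\[ a\cdot y=u(y),\qquad Jb\cdot y=l(y). \]
To see this, rotate so that $y=|y|e_1$. Then $\bar s=u(y)/|y|$ is within $\delta$ of $s_0$, and $\bar Y=-l(y)/|y|$ lies between the extreme values of $Y$ on $\partial\sigma(K)$. By \eqref{sep}, $\bar Y$ is a subgradient of $\sigma(\bar s,\cdot)$ at some $\bar t$ with $|\bar t-t_0|\le\rho$. It extends to a subgradient $b$ of $\sigma$ at $a=(\bar s,\bar t)$.

Since $a\ne p_1$, the map $(u-a\cdot x,\,l-Jb\cdot x)$ vanishes at $y$ with Jacobian $(p_1-a)\cdot(q_1-b)>0$. It thus has degree one on a small closed disc $D\not\ni0$ about $y$. Also $a_n(b')\to a$ as $b'\to b$ and $n\to\infty$, because $a$ is the only minimum point of $\sigma(p)-b\cdot p$. By stability of the degree there is a fixed disc $Q$ about $b$ such that, for all large $j$ and $n\ge n(j)$, every $f_{n,b'}$ with $b'\in Q$ has a zero in $r_jD$. Arbitrarily many of the discs $r_jD$ are disjoint. This contradicts \eqref{count} and proves the claim.

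By Lemma \ref{limit}, at each $x\in B$ the function $h$ has a linear blow-up, of some slope $p\in K$. The first paragraph of the proof used only flatness on a single disc. Repeating it shows that for every $\delta'>0$ we have $|\nabla h-p|\le\delta'$ a.e. near $x$. Hence $h\in C^1(B)$ and $B\subset\Liq$. Finally, if $U\Subset\Liq$ then $h'=h$ by \eqref{same}. So $h_n\to h$ locally uniformly, and Lemma \ref{flat} gives convergence of the gradients.
\end{proof}

\section{Envelopes}

\paragraph{Contact sets.}
A \emph{contact set} of a minimizer $h$ is a connected component of a fiber of $(\nabla h,c):\Liq\to\R^3$. It is thus a maximal connected set over which the tangent plane is constant. We call it \emph{regular} if it is compact and does not separate the plane.

A compact contact set $C$ can fail to be regular only by surrounding a point outside $\Liq$. Indeed, suppose a bounded component of $\R^2\setminus C$ lies in $\Liq$. The difference between $h$ and an affine function inherits the maximum principle from $h_n$. So $h$ would agree on this component with its tangent plane along $C$, contradicting the maximality of $C$.

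\begin{lemma}\label{null}
The slopes of the contact sets with more than one point form a Lebesgue null set.
\end{lemma}

\begin{proof}
Such a contact set contains a continuum which lies in a closed rational rectangle $R\subset\Liq$ and joins two opposite sides. By symmetry it suffices to treat a fixed $R$ and its vertical sides $x_1=\alpha$ and $x_1=\beta$. The set $E$ of slopes so obtained is closed, as one sees by taking Hausdorff limits.

Fix $t$. For each $(s,t)\in E$ choose such a continuum, and points $(\alpha,y_1(s))$ and $(\beta,y_2(s))$ on it. The continua for $s\ne s'$ are disjoint, so $y_1(s)-y_1(s')$ and $y_2(s)-y_2(s')$ have the same sign. The function $g=h-tx_2$ has $\partial_2g=0$ at the chosen points, and
\[ (\beta-\alpha)s=g(\beta,y_2(s))-g(\alpha,y_1(s)). \]
Put $\tau=y_1+y_2$, and let $\omega$ be a modulus of continuity of $\nabla h$ on $R$. Then $(\beta-\alpha)|s-s'|\le\omega(|\tau-\tau'|)\,|\tau-\tau'|$. Since $\tau$ ranges in a bounded interval, the set of these $s$ is null. Fubini's theorem finishes the proof.
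\end{proof}

A $C^1$ function can be nonconstant on a connected set of critical points. The next lemma excludes this at a regular contact set. We use the following standard fact. A compact non-separating component of a relatively closed set $Z\subset\Liq$ has arbitrarily small smooth Jordan neighborhoods whose boundaries miss $Z$.

\begin{lemma}\label{sard}
A regular contact set is a connected component of a fiber of $\nabla h$.
\end{lemma}

\begin{proof}
Subtract the tangent plane, so that the contact set $C$ is a component of $Z=\{h=0,\nabla h=0\}$. Take a smooth Jordan neighborhood $U\Subset\Liq$ of $C$ with $\partial U\cap Z=\emptyset$. Near $\partial U$ the set $\{h=0\}$ is a $C^1$ curve, and after a small generic translation $\partial U$ is transverse to it. So for some $\eps>0$ the tangential derivative of $h$ on $\partial U$ is nonzero wherever $|h|\le2\eps$. In each of the finitely many components of $\{h>0\}\cap\partial U$, mark a point $z_i$ where $h$ is largest. If $u$ is $C^1$-close to $h$ and $|\tau|\le\eps$, every component of $\{u>\tau\}\cap\partial U$ contains a marked point. Define
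\[ m_{ij}(u)=\sup_\gamma\min_\gamma u, \]
where $\gamma$ runs over paths in $\overline U$ from $z_i$ to $z_j$. This is continuous in $u$ for the uniform norm.

Let $y\in\overline U$ be a critical point of $h$ with $|h(y)|<\eps$. Then $y\in U$. Approximate $h$ on a neighborhood of $\overline U$ and put $u_n=h_n-\nabla h_n(y)\cdot x$. By Proposition \ref{C1}, $u_n\to h$ in $C^1(\overline U)$. In particular $u_n$ is nonconstant for large $n$. By \eqref{pair} and (F2), two different components of $\{u_n>u_n(y)\}\cap\overline U$ have sectors at $y$. They contain marked points $z_i$ and $z_j$, and so $u_n(y)=m_{ij}(u_n)$. In the limit, $h(y)$ is one of the finitely many numbers $m_{ij}(h)$.

If the component of $\{\nabla h=0\}$ containing $C$ were larger than $C$, it would contain a continuum $C'$ with $C\subsetneq C'\subset\overline U$. By maximality of $C$, the image $h(C')$ would be a nondegenerate interval containing $0$. This gives infinitely many critical values in $(-\eps,\eps)$, a contradiction.
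\end{proof}

\paragraph{The intercept function.}
Let $\Liq_0$ be the union of the regular contact sets. Let $\Sigma$ be the quotient of $\Liq_0$ in which each of them is collapsed to a point. The slope $\pi=(s,t)$ and the intercept $c$ are continuous functions on $\Sigma$. The planes
\[ P_\zeta=\{x_3=s(\zeta)x_1+t(\zeta)x_2+c(\zeta)\},\qquad\zeta\in\Sigma, \]
are exactly the tangent planes of the graph over $\Liq_0$. As in \cite{KP}, we say that this graph is their envelope.

\begin{theorem}\label{main}
Let $\sigma$ be strictly convex on $\N$ and let $h$ be a minimizer. Over $\Liq_0$ the graph of $h$ is an envelope of $\sigma$-harmonically moving planes. More precisely:
\begin{enumerate}
\item[(i)] $\Liq_0$ is open, $\Sigma$ is a surface homeomorphic to $\Liq_0$, and $\pi:\Sigma\to\N$ is a branched covering.
\item[(ii)] The functions $s$, $t$ and $c$ are $\sigma$-harmonic on $\Sigma$.
\item[(iii)] For all $p\in\N$ outside a null set, every contact set in $\Liq$ of slope $p$ is a single point $x\in\Liq_0$, at which $\pi$ is unbranched. There $c$ is differentiable as a function of the slope, and
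\be\label{param}
x=-\nabla c(p),\qquad h(x)=c(p)-p\cdot\nabla c(p).
\ee
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $C$ be a regular contact set of slope $p_0$. By Lemma \ref{sard} it has arbitrarily small Jordan neighborhoods $U\Subset\Liq$ with $p_0\notin\nabla h(\partial U)$. Take a disc $V$ about $p_0$ which misses $\nabla h(\partial U)$, and put $W=U\cap(\nabla h)^{-1}(V)$. A contact set which meets $W$ cannot meet $\partial U$. It is therefore a compact subset of $W$, and it is regular because $U\subset\Liq$ is a Jordan domain.

So $\Liq_0$ is open, and its decomposition into contact sets is upper semicontinuous. Moore's theorem \cite[\S25]{Dav} says that the quotient of a surface by an upper semicontinuous decomposition into cell-like sets is homeomorphic to that surface. Non-separating plane continua are cell-like, so $\Sigma$ is homeomorphic to $\Liq_0$.

Approximate $h$ near $\overline U$ and take $x\in C$. For large $n$ the function $h_n$ is not affine on $U$, and Proposition \ref{C1} and (F3) give
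\be\label{deg}
\deg(\nabla h,U,p_0)=\deg(\nabla h_n,U,\nabla h_n(x))\le-1.
\ee
Hence $\nabla h(W)=V$, and $\pi$ is open. A connected subset of $\Sigma$ has connected preimage in $\Liq_0$. By Lemma \ref{sard}, the fibers of $\pi$ are therefore totally disconnected. Sto\"ilow's theorem \cite{LP} says that a continuous open map between surfaces with totally disconnected fibers is locally of the form $z\mapsto z^d$.

(ii) Only $c$ needs proof. Since $\pi$ is discrete, for small $U$ the degree in \eqref{deg} depends only on the point $\zeta\in\Sigma$ given by $C$. Call it $-\nu(\zeta)$. The positive integer $\nu$ is locally constant away from the branch points.

Fix $\zeta$, of local multiplicity $d$, and small discs $V\Subset V_1$ centered at $p_0=\pi(\zeta)$. Let $\Sigma_1$ be the component of $\pi^{-1}(V_1)$ containing $\zeta$, and let $W_1\Subset\Liq$ be its preimage. Then $\nabla h(\partial W_1)\subset\partial V_1$, and $\nu$ is constant on the connected set $\Sigma_1\setminus\{\zeta\}$. So for large $n$ every $p\in V$ has exactly $d\nu$ preimages $x^i(p)\in W_1$ under $\nabla h_n$, counted with multiplicity. Put
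\[ \bar c_n(p)=\frac1\nu\sum_{i=1}^{d\nu}\big(h_n(x^i(p))-p\cdot x^i(p)\big). \]
This function is continuous on $V$. Off finitely many critical values, each summand is locally smooth, with gradient $-x^i$ and Hessian $-(D^2h_n)^{-1}$. For symmetric $2\times2$ matrices,
\be\label{legendre}
A_n:(D^2h_n)^{-1}=\frac{H_n:D^2h_n}{\det D^2h_n},
\ee
and the right side vanishes by the Euler--Lagrange equation. Thus $\bar c_n$ is Lipschitz with constant at most $d\sup_{W_1}|x|$, and $L_n\bar c_n=0$ off a finite set. Points are removable for Lipschitz solutions, so $L_n\bar c_n=0$ in $V$.

For $p\ne p_0$, the points $x^i(p)$ accumulate as $n\to\infty$ on the $d$ contact sets of slope $p$ in $W_1$. By stability of the degree, exactly $\nu$ of them approach each one. So $\bar c_n$ converges to the sum of the $d$ branches of $c$. The Lipschitz bound makes the convergence uniform on $V$, and the sum is $\sigma$-harmonic.

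(iii) Discard the null set of Lemma \ref{null} and the countably many slopes of branch points. For a remaining contact set $\zeta=\{x\}$ we have $d=1$. The formula for $\nabla\bar c_n$ shows that $c(p)+x\cdot p$ has Lipschitz constant at most $\operatorname{diam}W_1$ on $V$. This diameter tends to zero as $V_1$ shrinks, which gives \eqref{param}.
\end{proof}

The case $S=\emptyset$ of the next statement is the theorem of \cite{KP}. In general $S$ may contain conical points of $\sigma$, which produce gas facets.

\begin{corollary}\label{cor:smooth}
Suppose $\sigma$ is smooth with $\det D^2\sigma>0$ outside a closed discrete subset $S$ of $\N$, and $h$ is affine on no component of $\Liq$. Then every contact set with slope outside $S$ is a point, and $s,t,c$ are $\kappa$-harmonic there in the isothermal coordinate. Around a regular contact set with slope in $S$, the flux of $\kappa\nabla c$ is zero.
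\end{corollary}

\begin{proof}
Where $\nabla h\notin S$ the minimizer is smooth. If it were affine near such a point, unique continuation would make it affine on a component of $\Liq$. So $\nabla h$ is discrete there by (F3). Theorem \ref{main}(ii) gives the $\kappa$-Laplace equation off the branch points, and these are removable for bounded solutions. For the flux, take $\varphi$ in \eqref{weak} equal to $1$ near the singular slope.
\end{proof}

\paragraph{From $\sigma$-harmonic functions to minimizers.}
For a Lipschitz function $c$, let $\partial c(p)$ be its Clarke gradient: the intersection over $r>0$ of the closed convex hulls of $\nabla c(B_r(p))$. Even for smooth $\sigma$, the envelope of the planes $x_3=p\cdot x+c(p)$ can ramify or reduce to a point. We exclude this by a winding condition.

\begin{theorem}\label{converse}
Let $c$ be $\sigma$-harmonic near a closed disc $\overline V\subset\N$, and let $O$ be a domain disjoint from $-\partial c(\partial V)$. Suppose that for each $x\in O$ and all large $n$, the restriction of $-\nabla(c*\rho_n)$ to $\partial V$ has winding number $\pm1$ about $x$. Then there is a minimizer $h$ on $O$ such that, wherever $h$ is differentiable, $p=\nabla h(x)$ lies in $V$ and
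\[ h(x)=p\cdot x+c(p),\qquad x\in-\partial c(p). \]
In particular, if $c$ is $C^1$ and $\nabla c$ is injective on $\overline V$, then \eqref{param}, for $p\in V$, parameterizes the graph of a minimizer.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:linear} on a slightly larger disc, to get $c_n\to c$ with $L_nc_n=0$ and $\nabla c_n$ bounded near $\overline V$. We claim that
\be\label{claim}
p_n\to p_0\in\overline V\ \text{ and }\ \nabla c_n(p_n)\to\xi\quad\text{imply}\quad\xi\in\partial c(p_0).
\ee
Suppose not. Let $w_n$ be $c_n$ minus its tangent plane at $p_n$. Then $w_n\to w=c-c(p_0)-\xi\cdot(p-p_0)$ uniformly. After a rotation, $\partial_sw\ge\delta>0$ a.e. near $p_0$. Choose a small closed rectangle $R$ centered at $p_0$, with $w<0$ on its left side and $w>0$ on its right side.

By (F2), for large $n$ some component of $\{w_n>0\}\cap R$ has a sector at $p_n$ and misses the right side. It must reach the top or the bottom, say the top for infinitely many $n$. It then contains a path crossing the top quarter $R'$ of $R$ from bottom to top. Let $E_n^+$ and $E_n^-$ be the components of $\{w_n\ne0\}\cap R'$ containing the right and left sides, and let $T_n$ be the union of the other components. The path separates $E_n^+$ from $E_n^-$, so they have no common boundary point. Hence every nodal arc bounding $E_n^+$ has $T_n$ on its other side.

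For a nodal component $E$, the distribution $L_n(|w_n|\mathbf 1_E)$ in the interior of $R'$ is arc length on $\partial E$ with density $A_n\nabla w_n\cdot\nabla w_n/|\nabla w_n|$. Therefore
\[ 0\le L_n\big(w_n\mathbf 1_{E_n^+}\big)\le L_n\big(|w_n|\mathbf 1_{T_n}\big). \]
Since $w$ increases in $s$, for each $\eps>0$ we have $\{\pm w\ge\eps\}\cap R'\subset E_n^\pm$ when $n$ is large. So $w_n\mathbf 1_{E_n^+}\to w_+$ and $|w_n|\mathbf 1_{T_n}\to0$ uniformly. Passing to the limit against nonnegative test functions, we find that $w_+$ is $\sigma$-harmonic inside $R'$. This contradicts the strong minimum principle and proves \eqref{claim}.

Let $O'\Subset O$. The implication \eqref{claim} also holds with $c*\rho_n$ in place of $c_n$, and $\partial c(p)$ is convex. So for large $n$ the linear homotopy between $-\nabla c_n$ and $-\nabla(c*\rho_n)$ on $\partial V$ avoids $O'$. By (F3), each $x\in O'$ has exactly one preimage $p_n(x)\in V$ under $-\nabla c_n$, and $D^2c_n$ is invertible there. Put $h_n(x)=p_n(x)\cdot x+c_n(p_n(x))$. Then $\nabla h_n=p_n$, and $h_n$ is a $\sigma_n$-solution by \eqref{legendre}.

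A subsequence converges locally uniformly on $O$ to a function $h$. By Lemma \ref{limit}, a weak limit $q$ of $\nabla\sigma_n(\nabla h_n)$ is divergence-free and lies in $\partial\sigma(\nabla h)$. Integrating the subgradient inequality shows that $h$ is a minimizer. At a point of differentiability, $p_n(x)\to\nabla h(x)$ by Lemma \ref{flat}. The stated identities follow from this and \eqref{claim}, and $\nabla h(x)\notin\partial V$ because $x\in O$. For the last assertion take $O=-\nabla c(V)$.
\end{proof}

By the proof of Theorem \ref{main}(iii), a minimizer with injective gradient in $\N$ has a $C^1$ intercept satisfying \eqref{param} everywhere. So, locally, \eqref{param} is a bijection between such minimizers and $C^1$ $\sigma$-harmonic functions with injective gradient.

\section{Examples}

\paragraph{Vanishing conductivity.}
Let $\sigma=f(s)+t^2/2$, where $f'$ is continuous, strictly increasing and singular. Then $\kappa=0$ almost everywhere, while \eqref{eq:intro} reads $c_{ss}+f''c_{tt}=0$. For $\lambda>0$ let $a$ solve $a''=\lambda^2af''$ as measures, with $a(0)=1$ and $a'(0)=0$. The function $c=a(s)\cos\lambda t$ is $C^1$ and $\sigma$-harmonic. For $|\lambda t|<\pi/2$ it is strictly convex in $s$ and strictly concave in $t$, so its gradient is injective. By Theorem \ref{converse},
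\[ x_1=-a'(s)\cos\lambda t,\qquad x_2=\lambda a(s)\sin\lambda t,\qquad h=sx_1+tx_2+a(s)\cos\lambda t \]
parameterizes a minimizer as $(s,t)$ ranges over any closed disc in this strip.

\paragraph{A logarithmic branch point.}
Let $\sigma=s^2/2+t^4/4$, and let $\phi\not\equiv0$ be a periodic solution of $\phi''+24\phi^3=0$. Then $h=(x_2)_+^2\,\phi(x_1)$ solves the Euler--Lagrange equation $\partial_1^2h+\partial_2\big((\partial_2h)^3\big)=0$ on $\Liq=\R^2$. The set $\Liq_0$ is the upper half-plane, where $\nabla h=(x_2^2\phi',2x_2\phi)$ is the universal covering of $\R^2\setminus\{0\}$. The closed lower half-plane is one contact set, over which infinitely many sheets meet. So Theorem \ref{main}(i) cannot be extended to all contact sets, even for polynomial $\sigma$.

\paragraph{A crease.}
Let $\sigma=|s|+(s^2+t^2)/2$. Every function $h=g(x_2)$ with $|g''|\le1$ is a minimizer on the strip $|x_1|<1$, because $q=(-x_1g'',g')$ is divergence-free and lies in $\partial\sigma(\nabla h)$. Here no contact set is regular, and all slopes lie on the line $s=0$. So the exceptional slopes of Theorem \ref{main}(iii) can fill a curve, and along it the intercept depends on an arbitrary function.

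\paragraph{Strict convexity and dimension.}
If $\sigma$ is affine on a disc, every function with slopes in that disc is a minimizer. Its gradient may have folds, so Theorem \ref{main}(i) fails without strict convexity.

In $\R^3$ there is no such linearization even for the Dirichlet energy. The intercepts of the harmonic polynomial $\frac12(x_1^2+x_2^2)-x_3^2$ and of its two cyclic permutations add up to $-\frac34|p|^2$. So no linear equation with a maximum principle is satisfied by all three.

\end{document}
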